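# Inseparability of Expressive Description Logic TBoxes by Unions of Conjunctive Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether two TBoxes give the same answers to all unions of conjunctive queries (UCQs) on all ABoxes, for given data and query signatures. For $\mathcal{ALC}$, decidability was left open by Botoeva, Lutz, Ryzhikov, Wolter, and Zakharyaschev, who proved that the version for single conjunctive queries is undecidable. We show that the problem is 2NExpTime-complete for all description logics between $\mathcal{ALC}$ and $\mathcal{ALCHI}$. The same holds for UCQ entailment, for UCQ conservative extensions, and for rooted UCQs. We also obtain a 2ExpTime procedure for $\mathcal{ALCHI}$ knowledge bases, and show that smallest separating ABoxes can be of non-elementary size in $\mathcal{ALCI}$.

## 1. Introduction

Ontologies that are used for querying data get extended, revised, and cut down to modules. One then wants a guarantee that query answers have not changed. Since neither the data nor the queries are known in advance, the guarantee should cover all ABoxes over a data signature and all queries over a query signature. TBoxes that agree in this sense are *query inseparable*. The one-sided version is *query entailment*, and *query conservative extensions* are the special case in which one TBox contains the other; see [6] for a survey.

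These problems are well understood for Horn description logics (DLs), where conjunctive queries (CQs) and their unions (UCQs) lead to the same notions. They are ExpTime-complete for $\mathcal{EL}$ [16], and 2ExpTime-complete for Horn-$\mathcal{ALC}$ [7] and Horn-$\mathcal{ALCHIF}$ [14]. They are also decidable for frontier-one existential rules, though not for linear ones [13]. The algorithms rely on the fact that tree-like data suffices for separation, which fails in the presence of disjunction. For $\mathcal{ALC}$, conservativity with respect to concept inclusions is 2ExpTime-complete [11], but CQ inseparability of TBoxes is undecidable [7]. It was also shown in [7] that UCQ inseparability is 2ExpTime-complete for $\mathcal{ALC}$ knowledge bases, where the ABoxes are fixed. Whether UCQ inseparability of $\mathcal{ALC}$ *TBoxes* is decidable was left open there, and we know of no later answer.

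We prove that it is decidable and 2NExpTime-complete, also with inverse roles and role inclusions. Thus, adding disjunction to Horn-$\mathcal{ALC}$ raises the complexity only from 2ExpTime to 2NExpTime, provided that queries may use disjunction too. We further extend the upper bound for knowledge bases to $\mathcal{ALCHI}$. Finally, we analyze separating ABoxes and find that, despite the elementary complexity, their size has no elementary bound.

Our approach follows the one that Feier, Kuusisto, and Lutz [10] use for deciding rewritability. They translate into a constraint satisfaction problem (CSP), observe that the translation is sound only on instances of high girth, and repair this by exploding instances in a way that preserves homomorphisms to small templates. They deal with a single query, whereas we must handle infinitely many. We therefore replace separating queries by *refutations*, which attach rational ranks to the elements of a model. Keeping only the order of the ranks at each element yields finite CSP templates. The translation is sound on trees, but it can fail on cycles of any length, so high girth is not enough. We prove an explosion lemma that achieves high girth and makes the ranks globally consistent.

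Several ingredients have earlier sources. The connection between DLs and CSPs is from [4], and ranks are the usual certificates for least fixed points [18]. Ramsey's theorem was used to make homomorphisms depend only on order types in [5, 15], and for containment problems in [3]. We also use the breakpoint construction of [17]. Our lower bound adapts the idea of Bourhis and Lutz [8] of letting queries detect counting defects in a grid.

Section 2 provides the definitions. Section 3 introduces refutations, Section 4 constructs the templates, and Section 5 proves the explosion lemma and the upper bounds. The lower bound is in Section 6. Section 7 is about the size of separating ABoxes, and Section 8 lists open questions.

## 2. Preliminaries

We use standard DL syntax and semantics [2]. A *role* is a role name $r$ or its inverse $r^-$. $\mathcal{ALCI}$-concepts are built from concept names and $\top$ using $\neg$, $\sqcap$, and $\exists r.C$, with the other constructors as abbreviations. An $\mathcal{ALCHI}$-*TBox* is a finite set of concept inclusions and role inclusions. $\mathcal{ALCI}$ omits role inclusions, and $\mathcal{ALC}$ also omits inverses.

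An *ABox* $\mathcal A$ is a finite non-empty set of assertions $A(a)$ and $r(a,b)$, where $A$ and $r$ are names. Its models contain the set $\mathsf{ind}(\mathcal A)$ of its individuals in their domain. A *signature* $\Sigma$ is a finite set of concept and role names. A $\Sigma$-*role* is a role name from $\Sigma$ or its inverse.

A *UCQ* $q(\mathbf x)$ is a finite disjunction of existentially quantified conjunctions of atoms $A(x)$ and $r(x,y)$, each with free variables among $\mathbf x$. It is *rooted* if, in every disjunct, every quantified variable is connected to a free variable by role atoms. We write $\mathcal T,\mathcal A\models q(\mathbf a)$ if $q(\mathbf a)$ holds in all models of $\mathcal T$ and $\mathcal A$.

**Definition 1** ([7]). Let $\mathcal T_1,\mathcal T_2$ be TBoxes and $\Theta=(\Sigma_1,\Sigma_2)$ a pair of signatures. A $\Sigma_1$-ABox $\mathcal A$ is *separating* if it is consistent with each of the TBoxes and there are a $\Sigma_2$-UCQ $q$ and a tuple $\mathbf a$ from $\mathsf{ind}(\mathcal A)$ with
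$$\mathcal T_2,\mathcal A\models q(\mathbf a)\quad\text{and}\quad \mathcal T_1,\mathcal A\not\models q(\mathbf a).$$
We say that $\mathcal T_1$ $\Theta$-*UCQ entails* $\mathcal T_2$ if no ABox is separating. The TBoxes are $\Theta$-*UCQ inseparable* if each entails the other. If $\mathcal T_1\subseteq\mathcal T_2$ and entailment holds with $\Sigma_1=\Sigma_2$ the signature of $\mathcal T_1$, then $\mathcal T_2$ is a *UCQ conservative extension* of $\mathcal T_1$. The *rooted* versions admit only rooted UCQs.

**Example 2.** Let $\mathcal T_1=\emptyset$ and $\Sigma_1=\Sigma_2=\{r\}$, and let $\mathcal T_2$ consist of
$$\top\sqsubseteq C_1\sqcup C_2\sqcup C_3\sqcup X,\qquad C_i\sqcap\exists r.C_i\sqsubseteq\bot\quad(i=1,2,3),\qquad X\sqsubseteq\exists r.X.$$
The transitive tournament on four individuals is separating: some individual must be in $X$, and thus starts an $r$-path of length four. No 3-colorable ABox is separating, since it can be expanded to a model of $\mathcal T_2$. For the same reason, neither is an ABox in which every individual reaches a directed cycle, whatever its girth.

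Fix $\mathcal T_1,\mathcal T_2,\Theta$ and let $i\in\{1,2\}$. We write $r\sqsubseteq_i v$ if this follows from the role inclusions of $\mathcal T_i$ by reflexivity, transitivity, and inverting both sides. Let $\mathsf{cl}_i$ consist of the subconcepts of $\mathcal T_i$ and the concept names in $\Sigma_1\cup\Sigma_2$.

A $\mathcal T_i$-*type* is the set of all concepts from $\mathsf{cl}_i$ that hold at some element of some model of $\mathcal T_i$. We write $t\to_r t'$ if some model of $\mathcal T_i$ has an element of type $t$ with an $r$-successor of type $t'$. The types and these relations can be computed in exponential time [19]. The *demands* of $t$ are the concepts $E=\exists r.C$ in $t$. Each gives rise to a non-empty set
$$\mathsf{succ}(t,E)=\{t'\mid C\in t'\text{ and }t\to_r t'\}.$$

A $\mathcal T_i$-*typing* of a $\Sigma_1$-ABox $\mathcal A$ is a map $\tau$ from individuals to types such that $A(a)\in\mathcal A$ implies $A\in\tau(a)$, and $r(a,b)\in\mathcal A$ implies $\tau(a)\to_r\tau(b)$.

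A $\mathcal T_i$-*forest* of $\mathcal A$ is built from a typing. Start with the individuals and an $r$-edge from $a$ to $b$ for each $r(a,b)\in\mathcal A$. Every element of type $t$, old or new, receives one fresh child for each demand $E=\exists r.C$ of $t$. The child is attached by an $r$-edge and has a type from $\mathsf{succ}(t,E)$. Starting instead from a single typed element gives a $\mathcal T_i$-*tree*.

An $r$-edge from $d$ to $e$ also counts as an $r^-$-edge from $e$ to $d$. We view a forest as an interpretation in which concept names are read off the types, and $v$ holds along all $r$-edges with $r\sqsubseteq_i v$. Two standard facts follow by induction on concepts and by choosing witnesses for demands, respectively:

- **(F1)** Every $\mathcal T_i$-forest of $\mathcal A$ is a model of $\mathcal T_i$ and $\mathcal A$ in which each element has its assigned type.
- **(F2)** Every model of $\mathcal T_i$ and $\mathcal A$ receives a homomorphism from some $\mathcal T_i$-forest of $\mathcal A$ that fixes the individuals.

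In particular, $\mathcal A$ is consistent with $\mathcal T_i$ iff it has a typing, and forests suffice for query answering.

We also need the explosion lemma used in [10], which goes back to Erdős.

**Lemma 3** ([9]). *For every finite relational structure $I$ and all $g,k$, there is a finite structure $J$ of girth exceeding $g$ with $J\to I$ such that $J\to T$ implies $I\to T$ for all $T$ with at most $k$ elements.*

Here $\to$ denotes the existence of a homomorphism. Girth exceeding two implies that there is no fact $r(a,a)$ and that any two elements are joined by at most one binary fact.

## 3. Separating Queries and Refutations

In Sections 3 to 5, $\mathcal T_1$ and $\mathcal T_2$ are $\mathcal{ALCHI}$-TBoxes. We assume that both are satisfiable, as otherwise no ABox is separating. We use $s$ for $\mathcal T_1$-types, $t$ for $\mathcal T_2$-types, and $m$ for the number of $\mathcal T_2$-types. The general and the rooted case are treated together.

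For a role $u$, let $\mathsf{vis}(u)$ be the set of $\Sigma_2$-roles $v$ with $u\sqsubseteq_2 v$. A demand $\exists u.C$ of a $\mathcal T_2$-type is *visible* if $\mathsf{vis}(u)\ne\emptyset$, and *hidden* otherwise. In an interpretation $\mathcal I$, we call $e$ a $u$-*match* of $d$ if $(d,e)\in v^{\mathcal I}$ for all $v\in\mathsf{vis}(u)$. If $\mathsf{vis}(u)$ is empty, then every element is a $u$-match of $d$. We say that $\mathcal I$ *respects* $\mathcal A$ if its domain contains $\mathsf{ind}(\mathcal A)$ and $b$ is an $r$-match of $a$ for all $r(a,b)\in\mathcal A$.

For each element $d$ of $\mathcal I$, define sets $W_0(d)\supseteq W_1(d)\supseteq\cdots$ of $\mathcal T_2$-types:

- $t\in W_0(d)$ if every concept name in $t\cap\Sigma_2$ holds at $d$;
- $t\in W_{n+1}(d)$ if $t\in W_0(d)$ and, for every demand $E=\exists u.C$ of $t$, there is a $u$-match $e$ of $d$ with $\mathsf{succ}(t,E)\cap W_n(e)\neq\emptyset$.

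In the rooted case, the second item refers only to visible demands.

**Lemma 4.** *Let $\mathcal A$ be a $\Sigma_1$-ABox consistent with $\mathcal T_2$, and let $\mathcal I$ respect $\mathcal A$. The following are equivalent:*

1. *there are a (rooted) $\Sigma_2$-UCQ $q$ and a tuple $\mathbf a$ with $\mathcal T_2,\mathcal A\models q(\mathbf a)$ and $\mathcal I\not\models q(\mathbf a)$;*
2. *for some $n$, no $\mathcal T_2$-typing $\tau$ of $\mathcal A$ satisfies $\tau(a)\in W_n(a)$ for all $a$.*

*Proof.* For a $\mathcal T_2$-forest $F$ of $\mathcal A$, let $F|_n$ be the $\Sigma_2$-reduct of its part of depth at most $n$. In the rooted case, we also remove the subtrees created for hidden demands. Say that $F|_n$ *maps to* $\mathcal I$ if there is a homomorphism that fixes the individuals.

By induction on $n$, we have $t\in W_n(d)$ iff some $\mathcal T_2$-tree with root type $t$, truncated in the same way, has a homomorphism to $\mathcal I$ that takes the root to $d$. Since $\mathcal I$ respects $\mathcal A$, Point 2 thus says that, for some $n$, no $F|_n$ maps to $\mathcal I$.

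Assume Point 2. Up to isomorphism over the individuals, there are finitely many $F|_n$, and there is at least one. View each as a CQ whose free variables are the individuals. The disjunction of these CQs is entailed by (F2) and is false in $\mathcal I$. It is rooted in the rooted case.

Now assume that Point 2 fails. By König's lemma, there is a single forest $F$ such that $F|_n$ maps to $\mathcal I$ for every $n$. If $\mathcal T_2,\mathcal A\models q(\mathbf a)$, then $q(\mathbf a)$ holds in $F$, and hence in some $F|_n$. For the rooted case, note that no $\Sigma_2$-role leads into a removed subtree. Thus $\mathcal I\models q(\mathbf a)$. ∎

We next introduce local certificates for Point 2. A *profile* is a tuple $\pi=(s,\rho,\gamma,\sigma)$ where $s$ is a $\mathcal T_1$-type and $\rho,\gamma$ map $\mathcal T_2$-types to *ranks* in $\mathbb Q\cup\{\infty\}$. The profile *refutes* $t$ if $\rho(t)<\infty$. The function $\sigma$ gives a reason for each refuted type, subject to the following conditions:

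- **(P1)** $\sigma(t)$ is a concept name in $(t\cap\Sigma_2)\setminus s$ or a demand of $t$. In the rooted case, the demand must be visible.
- **(P2)** If $\sigma(t)$ is a hidden demand, then $\gamma(t')<\rho(t)$ for all $t'\in\mathsf{succ}(t,\sigma(t))$.
- **(P3)** If $\gamma(t)<\infty$, then $\rho(t)<\gamma(t)$.

Informally, $\gamma(t)<\infty$ says that $t$ is refuted everywhere.

A *refutation* of a $\mathcal T_1$-forest assigns to each element $d$ a profile $\pi_d=(s_d,\rho_d,\gamma,\sigma_d)$, with $s_d$ the type of $d$. We require that $\gamma$ is the same for all elements, that only finitely many ranks occur overall, and that

- **(R)** if $\sigma_d(t)=\exists u.C$ is visible and $e$ is a $u$-match of $d$, then $\rho_e(t')<\rho_d(t)$ for all $t'\in\mathsf{succ}(t,\sigma_d(t))$.

Whenever individuals carry profiles, we say that a $\mathcal T_2$-typing $\tau$ *escapes* if no $\pi_a$ refutes $\tau(a)$.

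**Proposition 5.** *If $\mathcal I$ is a $\mathcal T_1$-forest, then the conditions of Lemma 4 hold iff $\mathcal I$ has a refutation from which no $\mathcal T_2$-typing of $\mathcal A$ escapes.*

*Proof.* For "if", rename the finite ranks to $0,\dots,n-1$, preserving their order. We show by induction on $j$ that $\rho_d(t)\le j$ implies $t\notin W_{j+1}(d)$. If $\sigma_d(t)$ is a concept name, then $t\notin W_0(d)$. Otherwise, $\sigma_d(t)$ is a demand $E=\exists u.C$. For every $u$-match $e$ of $d$ and every $t'\in\mathsf{succ}(t,E)$, we have $\rho_e(t')<j$. This follows from (R) if $E$ is visible, and from (P2) and (P3) if it is hidden. Hence $t'\notin W_j(e)$, and so $t\notin W_{j+1}(d)$. A typing with all $\tau(a)\in W_n(a)$ would therefore escape.

For "only if", take $n$ as in Point 2. Put $\rho_d(t)=2j$ for the least $j\le n$ with $t\notin W_j(d)$. Put $\gamma(t)=2j+1$ for the least $j\le n$ such that $t\notin W_j(e)$ for all $e$. Use $\infty$ when there is no such $j$. Let $\sigma_d(t)$ be a concept name or demand that causes $t\notin W_j(d)$ for the least such $j$. Conditions (P1) to (P3) and (R) follow from the definition of $W_j$. The types not refuted at $a$ are exactly those in $W_n(a)$. ∎

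## 4. From Refutations to CSP Templates

To obtain a CSP, we check (R) one edge at a time. Write $\pi\to_r\pi'$ for profiles $\pi=(s,\rho,\gamma,\sigma)$ and $\pi'=(s',\rho',\gamma',\sigma')$ if

1. $s\to_r s'$ and $\gamma=\gamma'$;
2. whenever $\sigma(t)=\exists u.C$ is visible and $r\sqsubseteq_1v$ for all $v\in\mathsf{vis}(u)$, we have $\rho'(t')<\rho(t)$ for all $t'\in\mathsf{succ}(t,\sigma(t))$;
3. Point 2 also holds with $\pi,\pi'$ exchanged and $r$ inverted.

A *ranking* of a $\mathcal T_1$-forest or tree is defined like a refutation, with (R) replaced by the condition that $\pi_d\to_r\pi_e$ for every $r$-edge from $d$ to $e$.

**Lemma 6.** *Every refutation is a ranking. For forests of ABoxes whose girth exceeds two, every ranking is a refutation.*

*Proof.* Under the premise of Point 2, an $r$-edge leads to a $u$-match, so (R) applies. Conversely, let $e$ be a $u$-match of $d$ with $\mathsf{vis}(u)\neq\emptyset$. Then $d$ and $e$ are joined by an edge, which is unique by the girth assumption. If it is an $r$-edge from $d$ to $e$, then $r\sqsubseteq_1v$ for all $v\in\mathsf{vis}(u)$. Point 2 yields (R). ∎

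The automorphisms of $(\mathbb Q,<)$ act on profiles, fixing $\infty$. A *shape* is a profile up to this action. An $r$-*link* is a pair $\pi\to_r\pi'$ up to the simultaneous action on both components. For shapes, we write $p\to_rp'$ if there is an $r$-link whose components have shapes $p$ and $p'$. Every shape and every link has a representative with finite ranks in $\{1,\dots,4m\}$. They can thus be enumerated in double exponential time.

A shape is *viable* if it is the shape of the root profile in a ranking of some $\mathcal T_1$-tree. By applying an automorphism, every profile of that shape can then be placed at the root. The difficulty in deciding viability is that a ranking of an infinite tree may use only finitely many ranks.

**Lemma 7.** *The viable shapes can be computed in double exponential time.*

*Proof.* A *shape tree* is a $\mathcal T_1$-tree with a shape of the correct type at each node and, on each $r$-edge, an $r$-link between the shapes of its endpoints. A *descending thread* on a downward path $d_0,\dots,d_j$ is a sequence $t_0,\dots,t_j$ such that each link ranks $t_{i+1}$ at $d_{i+1}$ strictly below $t_i$ at $d_i$. *Ascending threads* are defined dually.

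**Claim.** A shape is viable iff it is at the root of a shape tree whose threads have bounded length.

A ranking gives such a tree because it uses finitely many ranks. Conversely, take a shape tree whose threads have length at most $L$. Going top-down and applying automorphisms, choose profiles $\pi_d$ that realize all links. They form a ranking, except that infinitely many ranks may occur.

Consider the directed graph on the pairs $(d,t)$ that has an arc from $(d,t)$ to $(e,t')$ if $e$ is equal or adjacent to $d$ and $\rho_d(t)>\rho_e(t')$. Take a path from a pair at $d$ to a pair at $e$. Its first visits to the nodes of the simple tree path from $d$ to $e$ occur in order and have strictly decreasing ranks. That tree path goes up and then down, and each of the two parts yields a thread. Thus $e$ has distance at most $2L$ from $d$. The tree has bounded degree and no pair repeats, so the paths in the graph have bounded length. Let $h(d,t)$ be the length of a longest path starting at $(d,t)$.

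Let $V$ consist of $\infty$ and the ranks of the root profile, which include all values of $\gamma$. Keep the ranks in $V$. Replace every other rank $\rho_d(t)$ by a rational in the same gap of $V$ that depends only on the gap and on $h(d,t)$, and increases strictly with $h(d,t)$. This preserves the root profile, all comparisons with values of $\gamma$, and all strict inequalities between ranks at equal or adjacent nodes. Only finitely many ranks remain, which proves the claim.

We decide the condition in the claim by a game. Its positions are triples $(p,X,Y)$ with $p$ a shape and $X,Y$ sets of $\mathcal T_2$-types. A position is a *reset* if $X=Y=\emptyset$. In each round, Challenger picks a demand $\exists r.C$ of the $\mathcal T_1$-type of $p$. Builder answers with an $r$-link $\pi\to_r\pi'$ from $p$ to a shape $p'$ whose type contains $C$. The next position is $(p',X',Y')$, where
$$X'=\{t'\mid \rho'(t')<\rho(t)\text{ for some }t\in X\},\qquad Y'=\{t'\mid \rho'(t')>\rho(t)\text{ for some }t\in Y\}.$$
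When leaving a reset, the set of all $\mathcal T_2$-types is used in place of both $X$ and $Y$. A player who cannot move loses. Builder wins an infinite play if it has infinitely many resets.

The sets $X$ and $Y$ contain the ends of the threads that started at the last reset. Hence a shape tree with root shape $p$ and bounded threads gives Builder a winning strategy from $(p,\emptyset,\emptyset)$.

Conversely, if Builder wins, then she has a positional winning strategy, as this is a Büchi game [12]. Under this strategy, no position repeats without a reset in between. The distance between resets is therefore at most the number of positions. No thread passes through two resets, so the strategy unfolds into a shape tree with bounded threads.

The game has double exponential size and can be solved in time polynomial in that size [12]. ∎

We can now define the templates. Let $g$ be the order type of a function $\gamma$, that is, $\gamma$ up to automorphisms of $(\mathbb Q,<)$. Consider all pairs $(p,t)$ where $p$ is a viable shape whose $\gamma$-component has order type $g$, and $t$ is a $\mathcal T_2$-type. The template $\mathcal B_g$ consists of the assertions

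- $A((p,t))$, for $A\in\Sigma_1$ that belongs both to the type of $p$ and to $t$;
- $r((p,t),(p',t'))$, for $r\in\Sigma_1$ with $p\to_rp'$ and $t\to_rt'$.

Its individuals are the pairs that occur in an assertion. The second components only ensure consistency with $\mathcal T_2$. Since the shape of a profile determines the refuted types, we can speak of escaping typings of $\mathcal B_g$. If $\mathcal B_g$ is empty, then the empty typing escapes.

## 5. Explosion and Upper Bounds

A homomorphism from a tree-shaped ABox to $\mathcal B_g$ can be lifted from shapes to profiles edge by edge. Around a cycle, the links may instead force a rank to be smaller than itself. The next lemma removes this obstacle.

**Lemma 8.** *If $\mathcal B_g$ has no escaping $\mathcal T_2$-typing, then there are a $\Sigma_1$-ABox $\mathcal A$ and profiles $\pi_a$, for $a\in\mathsf{ind}(\mathcal A)$, such that*

1. *$\mathcal A$ has girth exceeding two;*
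2. *there is a homomorphism from $\mathcal A$ to $\mathcal B_g$ that takes each $a$ to a pair whose first component is the shape of $\pi_a$;*
3. *all $\pi_a$ have the same $\gamma$, and $r(a,b)\in\mathcal A$ implies $\pi_a\to_r\pi_b$;*
4. *no $\mathcal T_2$-typing of $\mathcal A$ escapes.*

*Proof.* Suppose first that some individual of $\mathcal B_g$ refutes all types. Take an assertion in which it occurs, and let $\mathcal A$ consist of a copy of that assertion. For a role assertion, use two distinct individuals and take the profiles from a link. This satisfies all four points. We may thus assume that every individual leaves some type unrefuted.

Fix $\gamma$ of order type $g$ with finite values $1,\dots,k$. Let $p$ be a shape that occurs in $\mathcal B_g$, and let $Z=\{z_1<\dots<z_m\}\subseteq\mathbb Q\cap(0,1)$. We define a profile $p[Z]$ of shape $p$ with this $\gamma$. Call a finite value of $\rho$ *free* if it is not a value of $\gamma$. In $p[Z]$, the $j$-th smallest free value is $i+z_j$, where $i$ is the number of distinct values of $\gamma$ below it according to $p$.

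These profiles have the following property.

> $(*)$ If $p\to_rp'$, then every set $Z^*\subseteq\mathbb Q\cap(0,1)$ of size $3m$ has $m$-element subsets $Z,Z'$ with $p[Z]\to_rp'[Z']$.

Indeed, the two profiles of a link have at most $2m$ distinct free values. Assign the smallest elements of $Z^*$ to them, in order, as fractional parts. For each profile, take the elements it uses and pad them to size $m$ from the $m$ largest elements of $Z^*$.

By Ramsey's theorem, there is a finite $Z_0\subseteq\mathbb Q\cap(0,1)$ such that every coloring of its $m$-element subsets with $m^{|\mathsf{ind}(\mathcal B_g)|}$ colors has a homogeneous set of size $3m$. Define a structure $I$ on the triples $(p,t,Z)$ with $(p,t)\in\mathsf{ind}(\mathcal B_g)$ and $Z$ an $m$-element subset of $Z_0$:

- $(p,t,Z)$ satisfies the concept names asserted for $(p,t)$ and a fresh unary predicate $U_p$;
- $r$ holds from $(p,t,Z)$ to $(p',t',Z')$ if $r((p,t),(p',t'))\in\mathcal B_g$ and $p[Z]\to_rp'[Z']$.

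Let $T$ be the structure on the $\mathcal T_2$-types in which $A$ holds for the types that contain $A$, $r$ is interpreted as $\to_r$, and $U_p$ holds for the types not refuted by $p$.

We claim that $I\not\to T$. Given a homomorphism $f$, color $Z$ with the function $(p,t)\mapsto f(p,t,Z)$. Let $\tau$ be the common color on a homogeneous set of size $3m$. By $(*)$, every role assertion of $\mathcal B_g$ has a copy in $I$ over that set. Hence $\tau$ is an escaping typing of $\mathcal B_g$, a contradiction.

Lemma 3 yields a structure $J$ of girth exceeding two with a homomorphism $h$ to $I$ and $J\not\to T$. Let $\mathcal A$ consist of the $\Sigma_1$-facts of $J$, and put $\pi_a=p[Z]$ when $h(a)=(p,t,Z)$. Points 1 to 3 hold by construction. If $\mathcal A$ were empty or had an escaping typing, then choosing unrefuted types for the remaining elements of $J$ would give $J\to T$. Thus $\mathcal A$ is an ABox that satisfies Point 4. ∎

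One simple source of separation remains, which is excluded by the following condition.

- **(H)** For every role name $r\in\Sigma_1$ such that $\{r(a,b)\}$ is consistent with each of the TBoxes, we have $r\sqsubseteq_1v$ for all $v\in\mathsf{vis}(r)$.

**Proposition 9.** *$\mathcal T_1$ $\Theta$-UCQ entails $\mathcal T_2$ iff (H) holds and every $\mathcal B_g$ has an escaping $\mathcal T_2$-typing. The same is true in the rooted case.*

*Proof.* We start with "only if". If (H) fails for $r$ and $v$, then $\{r(a,b)\}$ is separating, as witnessed by the atom $v(a,b)$.

Suppose next that (H) holds and that some $\mathcal B_g$ has no escaping typing. Take $\mathcal A$ and the profiles $\pi_a$ from Lemma 8. Point 2 of that lemma provides both a $\mathcal T_1$-typing and a $\mathcal T_2$-typing of $\mathcal A$. By viability, we can attach to each $a$ a ranked $\mathcal T_1$-tree with root profile $\pi_a$. The result is a $\mathcal T_1$-forest of $\mathcal A$ with a ranking, which is a refutation by Lemma 6. The forest respects $\mathcal A$ by (H). By Proposition 5, $\mathcal A$ is separating.

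For "if", assume (H) and let $\mathcal A$ be separating. By (F2), the witnessing query fails in some $\mathcal T_1$-forest of $\mathcal A$, and this forest respects $\mathcal A$ by (H). Proposition 5 gives a refutation from which no typing escapes. It is a ranking by Lemma 6, so the shape $p_a$ of the profile at each individual $a$ is viable.

Let $g$ be the order type of its $\gamma$, and let $\tau_0$ be any $\mathcal T_2$-typing of $\mathcal A$. Then $a\mapsto(p_a,\tau_0(a))$ is a homomorphism from $\mathcal A$ to $\mathcal B_g$. An escaping typing of $\mathcal B_g$ would pull back to one of $\mathcal A$, so there is none. ∎

Condition (H) can be checked in exponential time. By Lemma 7, all templates $\mathcal B_g$ can be constructed in double exponential time. It remains to guess and verify an escaping typing for each of them.

**Theorem 10.** *UCQ entailment and rooted UCQ entailment between $\mathcal{ALCHI}$-TBoxes are in* 2NExpTime.

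Refutations also apply to knowledge bases. Let $(\mathcal T_1,\mathcal A_1)$ and $(\mathcal T_2,\mathcal A_2)$ be consistent, with $\mathsf{ind}(\mathcal A_2)\subseteq\mathsf{ind}(\mathcal A_1)$. The first $\Sigma$-*UCQ entails* the second if $\mathcal T_2,\mathcal A_2\models q(\mathbf a)$ implies $\mathcal T_1,\mathcal A_1\models q(\mathbf a)$, for all $\Sigma$-UCQs $q$ and tuples $\mathbf a$ from $\mathsf{ind}(\mathcal A_2)$.

**Theorem 11.** *UCQ entailment and rooted UCQ entailment between $\mathcal{ALCHI}$ knowledge bases are in* 2ExpTime.

*Proof.* Let $\Sigma_2=\Sigma$, and let $\Sigma_1$ consist of the symbols of both ABoxes. All $\mathcal T_1$-forests of $\mathcal A_1$ agree on the roles that hold between individuals. If they do not respect $\mathcal A_2$, then a single role atom shows that entailment fails.

Otherwise, by Proposition 5, entailment fails iff one of these forests has a refutation from which no $\mathcal T_2$-typing of $\mathcal A_2$ escapes. This is the case iff $\mathsf{ind}(\mathcal A_1)$ can be labeled with profiles of viable shapes and with a common $\gamma$ such that

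- their types form a $\mathcal T_1$-typing of $\mathcal A_1$;
- (R) holds between individuals;
- no $\mathcal T_2$-typing of $\mathcal A_2$ escapes.

For the non-trivial direction, attach ranked trees and apply the argument of Lemma 6 to the tree edges. Up to automorphisms of $(\mathbb Q,<)$, there are only double exponentially many labelings, and each can be checked in double exponential time. ∎

## 6. The Lower Bound

We reduce from the following tiling problem. The input is a finite set $\Omega$ of tiles, relations $\mathsf{Hor},\mathsf{Ver}\subseteq\Omega^2$, a tile $\omega_0$, and a number $n\geq 1$ in unary. Put $K=2^{2^n}-1$. The question is whether $\{0,\dots,K-1\}^2$ has a tiling that respects both relations and has $\omega_0$ at the origin. The standard encoding of Turing machine runs, with the input word built into the tiles of the first row, shows that this is 2NExpTime-complete.

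The TBox $\mathcal T_1$ stores two numbers and their successors below each element of a concept name $G$. It uses role names $z_0,z_1$ for $z\in\{x,y\}$. For both $z$ and all $0\le i<n$, it contains
$$\begin{aligned}
G&\sqsubseteq P^x_0\sqcap P^y_0,\\
P^z_i&\sqsubseteq(\exists z_0.P^z_{i+1}\sqcap\exists z_1.H^z_{i+1})\sqcup(\exists z_0.L^z_{i+1}\sqcap\exists z_1.P^z_{i+1}),\\
L^z_i&\sqsubseteq\exists z_0.L^z_{i+1}\sqcap\exists z_1.L^z_{i+1},\qquad
H^z_i\sqsubseteq\exists z_0.H^z_{i+1}\sqcap\exists z_1.H^z_{i+1},\\
L^z_n&\sqsubseteq B_1\sqcap B'_0,\qquad P^z_n\sqsubseteq B_0\sqcap B'_1,\qquad
H^z_n\sqsubseteq(B_0\sqcap B'_0)\sqcup(B_1\sqcap B'_1).
\end{aligned}$$
We add a tautology that mentions two further role names $h$ and $v$. Both $\Sigma_1$ and $\Sigma_2$ are the signature of $\mathcal T_1$.

An *address* is a word $w\in\{0,1\}^n$, read as a bit position with $w_1$ most significant. We abbreviate $\exists z_{w_1}.\cdots\exists z_{w_n}.C$ by $\exists z_w.C$. An element *carries* $k<K$ *in* $z$ if, for all $w$, it satisfies $\exists z_w.B_b$ and $\exists z_w.B'_{b'}$, where $b$ and $b'$ are the bits of $k$ and $k+1$ at position $w$.

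In a tree of witnesses for $P^z_0$, the leaves in address order form a word in $L^*PH^*$, which describes a binary increment. Hence every element of $G$ carries some number in $x$ and some number in $y$. Conversely, every $k<K$ is described by such a tree.

The *tests* are the following tuples, for $b\in\{0,1\}$:
$$(h,x,B'_b,B_{1-b}),\quad(h,y,B_b,B_{1-b}),\quad(v,y,B'_b,B_{1-b}),\quad(v,x,B_b,B_{1-b}).$$
An element has a *defect at* $w$ if it satisfies $\exists z_w.B\sqcap\exists r.\exists z_w.\hat B$ for some test $(r,z,B,\hat B)$.

The TBox $\mathcal T_2$ extends $\mathcal T_1$ using fresh concept names. The names $A_1,\dots,A_n$ store an address, which is passed on to successors in $M$. For $1\le i\le n$, all role names $r$ of $\mathcal T_1$, both $z$, and all $B\in\{B_0,B_1,B_0',B_1'\}$, we add
$$\begin{gathered}
A_i\sqsubseteq\forall r.(\neg M\sqcup A_i),\qquad\neg A_i\sqsubseteq\forall r.(\neg M\sqcup\neg A_i),\qquad F_n^{z,B}\sqsubseteq B,\\
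F_{i-1}^{z,B}\sqsubseteq\bigl(\neg A_i\sqcap\exists z_0.(M\sqcap F_i^{z,B})\bigr)\sqcup\bigl(A_i\sqcap\exists z_1.(M\sqcap F_i^{z,B})\bigr).
\end{gathered}$$
At an element with address $w$, the name $F_0^{z,B}$ then implies $\exists z_w.B$. Let $D$ be the disjunction of $F_0^{z,B}\sqcap\exists r.(M\sqcap F_0^{z,\hat B})$ over all tests. Every element of $D$ has a defect. Finally, we add
$$\begin{aligned}
G&\sqsubseteq\textstyle\bigsqcup_{\omega\in\Omega}C_\omega,\\
C_\omega\sqcap\exists h.C_{\omega'}&\sqsubseteq D&&\text{for }(\omega,\omega')\notin\mathsf{Hor},\\
C_\omega\sqcap\exists v.C_{\omega'}&\sqsubseteq D&&\text{for }(\omega,\omega')\notin\mathsf{Ver},\\
C_\omega&\sqsubseteq D\sqcup F_0^{x,B_1}\sqcup F_0^{y,B_1}&&\text{for }\omega\ne\omega_0.
\end{aligned}$$
Both TBoxes are in $\mathcal{ALC}$ and have polynomial size. Every ABox is consistent with them, since all concept and role names can be interpreted as full relations.

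**Lemma 12.** *If there is a tiling, then no ABox is separating. If there is none, then some ABox is separating by a rooted UCQ.*

*Proof.* Let $f$ be a tiling, and let $\mathcal I$ be a model of $\mathcal T_1$ and a $\Sigma_1$-ABox $\mathcal A$. For each $d\in G^{\mathcal I}$, choose numbers $k_d$ and $l_d$ that it carries in $x$ and $y$. For every element $d$, choose an address $w_d$ as follows. If possible, take one at which $d$ has a defect. Otherwise, if possible, take a $w$ such that $d$ satisfies $\exists x_w.B_1\sqcup\exists y_w.B_1$. Otherwise, take any address.

Extend $\mathcal I$ to an interpretation $\mathcal J$ as follows.

- For each address $w$, add a copy of $\mathcal I$ with elements $(d,w)$, in which $G$ is made empty. Let $M$ consist of all new elements.
- For each role name $r$ and each $(d,e)\in r^{\mathcal I}$, add an $r$-edge from $d$ to $(e,w_d)$.
- Give $d$ the address $w_d$, and give $(d,w)$ the address $w$.
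- Let $F_i^{z,B}$ hold at $d$, or at a copy of $d$, if $d$ satisfies $\exists z_{w_{i+1}}.\cdots\exists z_{w_n}.B$ in $\mathcal I$. Here $w$ is the address of the element in question.
- Let $C_\omega$ consist of the $d\in G^{\mathcal I}$ with $f(k_d,l_d)=\omega$.

The inclusions of $\mathcal T_1$ remain true, since each has a concept name on the left and a positive existential concept without $G$ on the right, or is a tautology. The inclusions for addresses and for the names $F_i^{z,B}$ hold by construction, and every element of $G$ has a tile.

If $d$ has an $h$-successor $e$ with a non-matching tile, then $(k_e,l_e)\ne(k_d+1,l_d)$. So $d$ has a defect, and it satisfies $D$ by the choice of $w_d$. The case of $v$ is analogous. If $d$ has a tile other than $\omega_0$, then $(k_d,l_d)\ne(0,0)$, and the last inclusion holds by the choice of $w_d$.

Thus $\mathcal J$ is a model of $\mathcal T_2$ and $\mathcal A$. The projection to $\mathcal I$ preserves $\Sigma_2$ and fixes the individuals. Every answer to a $\Sigma_2$-UCQ under $\mathcal T_2$ therefore holds in $\mathcal I$.

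Now suppose that there is no tiling. Let $\mathcal A$ be the $K\times K$ grid over $h$ and $v$, with $G$ asserted everywhere. Let $q$ say that some grid point has a defect, or that the origin satisfies some $\exists z_w.B_1$. This is a rooted $\Sigma_2$-UCQ with one free variable per grid point.

In a model of $\mathcal T_2$ and $\mathcal A$, choose for each grid point a tile $\omega$ such that the point is in $C_\omega$. The choice violates a tiling condition, so $q$ holds. On the other hand, attach to each point $(k,l)$ the trees that describe exactly $k$ and $l$. This gives a model of $\mathcal T_1$ and $\mathcal A$ in which $q$ fails. ∎

Since $\mathcal T_1\subseteq\mathcal T_2$, entailment in the other direction is trivial. Theorem 10 and Lemma 12 give our main result.

**Theorem 13.** *In every DL between $\mathcal{ALC}$ and $\mathcal{ALCHI}$, UCQ entailment between TBoxes, UCQ inseparability of TBoxes, and UCQ conservative extensions are* 2NExpTime*-complete. The same holds for rooted UCQs.*

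## 7. The Size of Separating ABoxes

Because of Ramsey's theorem, the ABox from Lemma 8 is very large, although the algorithm never constructs it. We show that this cannot be avoided in $\mathcal{ALCI}$.

Put $\mathsf{tow}_0(N)=N$ and $\mathsf{tow}_{j+1}(N)=2^{\mathsf{tow}_j(N)}$. Let $S(k,N)$ be the digraph on the strictly increasing $k$-tuples over $\{0,\dots,N-1\}$ that has an arc from $a$ to $b$ if
$$a_{i+1}\le b_i\quad(1\le i<k)\qquad\text{and}\qquad b_i\le a_{i+2}\quad(1\le i<k-1).$$
The next lemma is a variant of known bounds on the chromatic number of type graphs [1]. We prove the form that we need.

**Lemma 14.** *For every $j$ there are $k\geq 2$ and $c$ such that $S(k,\mathsf{tow}_j(N))$ is $cN$-colorable for all $N\ge1$.*

*Proof.* For $j=0$, take $k=2$ and color $a$ with $a_1$. For the induction step, let $\ell$ be the tuple length for $j$, and put $k=4\ell+20$. It suffices to partition $S(k,2^M)$ into a number of classes that depends only on $k$, such that each class is colorable with as many colors as $S(\ell,M)$ or has no arcs.

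For $x<y$, let $\delta(x,y)$ be the most significant bit position at which $x$ and $y$ differ. If $x_1<\dots<x_n$, then $\delta(x_1,x_n)$ is the maximum of the $\delta(x_i,x_{i+1})$, and this maximum is attained exactly once. Put $\delta_i(a)=\delta(a_i,a_{i+1})$, and classify tuples by the order type of $(\delta_1(a),\dots,\delta_{k-1}(a))$.

Consider a class that contains an arc from $a$ to $b$. For $3\le i\le k-3$, we have $[a_i,a_{i+1}]\subseteq[b_{i-2},b_i]$ and $[b_i,b_{i+1}]\subseteq[a_{i+1},a_{i+3}]$. Hence
$$\delta_i(a)\le\max\{\delta_{i-2}(b),\delta_{i-1}(b)\},\qquad\delta_i(b)\le\max\{\delta_{i+1}(a),\delta_{i+2}(a)\}.\tag{$\dagger$}$$
In this class, $\delta_i$ cannot be the largest of $\delta_{i-2},\dots,\delta_{i+2}$, since that would give $\delta_i(a)<\delta_i(b)<\delta_i(a)$.

Start at $i_0=k/2$ and repeatedly move to the index of the largest entry within distance two. After a move to the right, the current entry is the largest of all entries inspected so far, including the two on its left. The next move therefore goes to the right again, and likewise for the left. We may assume that the moves go to the right: reversing tuples and complementing all bits reverses both the arcs and the sequences of $\delta$-values.

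Call $i>i_0$ a *record* if $\delta_i$ exceeds $\delta_{i_0},\dots,\delta_{i-1}$. Every move ends at a record, so the first $\ell$ records $i_1<\dots<i_\ell$ are at most $k-3$. Map $a$ to $a'=(\delta_{i_1}(a),\dots,\delta_{i_\ell}(a))$, a vertex of $S(\ell,M)$. For an arc from $a$ to $b$ within the class, the first inequality of $(\dagger)$ at $i_{n+1}$ gives $a'_{n+1}\le b'_n$. The second at $i_n$ gives $b'_n\le a'_{n+2}$. Thus the class maps homomorphically to $S(\ell,M)$. ∎

**Theorem 15.** *For $\mathcal{ALCI}$-TBoxes, no elementary function of the input size bounds the size of smallest separating ABoxes. This holds even if $\mathcal T_1=\emptyset$ and $\Sigma_1=\Sigma_2=\{r\}$.*

*Proof.* Fix $j$ and take $k,c$ from Lemma 14. For $N\ge1$, let $\mathcal T_2$ consist of
$$\begin{aligned}
\top&\sqsubseteq C_1\sqcup\dots\sqcup C_{cN}\sqcup X_1\sqcup\dots\sqcup X_k,\\
C_i\sqcap\exists r.C_i&\sqsubseteq\bot&&(1\le i\le cN),\\
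X_i&\sqsubseteq X_{i-1}\sqcup\exists r^-.X_{i+1}\sqcup\exists r.X_{i-2}&&(1\le i\le k),
\end{aligned}$$
where disjuncts with an index outside $\{1,\dots,k\}$ are dropped. For fixed $j$, this TBox has $O(N)$ symbols.

A *walk* in an interpretation is a sequence of pairs $(d,i)$ with $1\le i\le k$. From $(d,i)$, it may step to $(d,i-1)$, to $(e,i+1)$ if $r(e,d)$ holds, and to $(e,i-2)$ if $r(d,e)$ holds.

We first exhibit a separating ABox. Its individuals are increasing $k$-tuples over $\{0,\dots,M-1\}$, and it contains $r(a,b)$ if all inequalities that define an arc of $S(k,M)$ hold strictly. Any $2k$ numbers can be split into such a pair of tuples. By Ramsey's theorem, the ABox is not $cN$-colorable for large $M$. In each of its $\mathcal T_2$-models, some individual is therefore in some $X_i$ and starts an infinite walk. The statement that some individual starts a walk of $M$ steps is a rooted $\{r\}$-UCQ. It is false in the ABox itself, because the number $a_i$ decreases with each step from $(a,i)$.

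Now let $\mathcal A$ have at most $\mathsf{tow}_j(N)/k$ individuals. Put $a$ into $X_i$ if $(a,i)$ starts an infinite walk in $\mathcal A$. Let $R$ be the set of individuals that are in no $X_i$. The steps form no cycle on $R\times\{1,\dots,k\}$, so these pairs can be given numbers below $\mathsf{tow}_j(N)$ that decrease with every step. This is a homomorphism from the part of $\mathcal A$ on $R$ to $S(k,\mathsf{tow}_j(N))$. By Lemma 14, that part is $cN$-colorable. Thus $\mathcal A$ expands to a model of $\mathcal T_2$ without new elements or edges, and it is not separating.

Since $j$ was arbitrary, the theorem follows. ∎

## 8. Discussion

We have determined the complexity of UCQ entailment, inseparability, and conservative extensions for TBoxes between $\mathcal{ALC}$ and $\mathcal{ALCHI}$. The algorithm works with templates of double exponential size. By Theorem 15, a procedure that searches through separating ABoxes could not be elementary in the presence of inverse roles.

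We do not know whether non-elementary ABoxes are needed already in $\mathcal{ALC}$. Our proofs also do not cover the variant in which only Boolean queries are admitted, since the homomorphisms in Lemma 4 then need not fix the individuals. Finally, it would be interesting to treat disjunctive frontier-one rules. Their bodies may be cyclic, so refutations would have to be combined with the translation into simple programs used in [9, 10].

## References

1. C. Avart, B. Kay, C. Reiher, V. Rödl. The chromatic number of finite type-graphs. *J. Combin. Theory Ser. B* 122, 2017.
2. F. Baader, I. Horrocks, C. Lutz, U. Sattler. *An Introduction to Description Logic*. Cambridge University Press, 2017.
3. A. Barsukov, M. Pinsker, J. Rydval. The golden path to guarded monotone strict NP. arXiv:2310.01254.
4. M. Bienvenu, B. ten Cate, C. Lutz, F. Wolter. Ontology-based data access: A study through disjunctive Datalog, CSP, and MMSNP. *ACM Trans. Database Syst.* 39(4), 2014.
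5. M. Bodirsky, M. Pinsker, T. Tsankov. Decidability of definability. *J. Symb. Log.* 78(4), 2013.
6. E. Botoeva, B. Konev, C. Lutz, V. Ryzhikov, F. Wolter, M. Zakharyaschev. Inseparability and conservative extensions of description logic ontologies: A survey. *Reasoning Web*, 2016.
7. E. Botoeva, C. Lutz, V. Ryzhikov, F. Wolter, M. Zakharyaschev. Query inseparability for $\mathcal{ALC}$ ontologies. *Artif. Intell.* 272, 2019. Conference version at IJCAI 2016.
8. P. Bourhis, C. Lutz. Containment in monadic disjunctive Datalog, MMSNP, and expressive description logics. *KR*, 2016.
9. T. Feder, M. Y. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction: A study through Datalog and group theory. *SIAM J. Comput.* 28(1), 1998.
10. C. Feier, A. Kuusisto, C. Lutz. Rewritability in monadic disjunctive Datalog, MMSNP, and expressive description logics. *Log. Methods Comput. Sci.* 15(2), 2019.
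11. S. Ghilardi, C. Lutz, F. Wolter. Did I damage my ontology? A case for conservative extensions in description logics. *KR*, 2006.
12. E. Grädel, W. Thomas, T. Wilke, editors. *Automata, Logics, and Infinite Games*. LNCS 2500, Springer, 2002.
13. J. C. Jung, C. Lutz, J. Marcinkowski. Conservative extensions for existential rules. *KR*, 2022.
14. J. C. Jung, C. Lutz, M. Martel, T. Schneider. Conservative extensions in Horn description logics with inverse roles. *J. Artif. Intell. Res.* 68, 2020.
15. B. Klin, E. Kopczyński, J. Ochremiak, S. Toruńczyk. Locally finite constraint satisfaction problems. *LICS*, 2015.
16. C. Lutz, F. Wolter. Deciding inseparability and conservative extensions in the description logic $\mathcal{EL}$. *J. Symb. Comput.* 45(2), 2010.
17. S. Miyano, T. Hayashi. Alternating finite automata on $\omega$-words. *Theor. Comput. Sci.* 32, 1984.
18. R. S. Streett, E. A. Emerson. An automata theoretic decision procedure for the propositional mu-calculus. *Inf. Comput.* 81(3), 1989.
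19. S. Tobies. *Complexity Results and Practical Algorithms for Logics in Knowledge Representation*. PhD thesis, RWTH Aachen, 2001.
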